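\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm, vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tcov}{T_{\mathrm{cov}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Sharp cover times for branching random walks on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run a branching random walk with offspring mean $m$ on the $d$-regular tree, $d\ge3$, and let $\tcov(r)$ be the time needed to visit the whole ball of radius $r$. For every $m>d/(2\sqrt{d-1})$ we determine $\tcov(r)$ almost surely, up to an error $o(1)$ inside an integer part. When $m=d$ and the variance is finite, $\tcov(r)=r+2\lceil(\log\log r-\log V+o(1))/\log(3/2)\rceil$ for a non-constant random variable $V$. For $\alpha$-stable offspring tails, $3/2$ becomes $2-1/\alpha$. When $m<d$, the cover time has a logarithmic correction with coefficient $5/2$ in place of the usual $3/2$, and a random shift given by the essential infimum of the derivative martingale over the boundary of the tree. This answers two questions of Roberts.
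\end{abstract}

\section{Introduction and main results}

Let $T$ be the infinite tree with all degrees equal to $d\ge3$. Fix a root $0$ and write $|x|$ for the distance from $0$ to $x$. A \emph{branching random walk} (BRW) on $T$ begins with a single particle at $0$. In each generation every particle is replaced by an independent number of children, distributed as a random variable $L$, and each child is placed independently at a uniform neighbour of its parent. Let $H(x)$ be the time of the first visit to $x$, and for $r\in\N$ let
\[\tcov(r)=\max_{|x|\le r}H(x).\]

Roberts \cite{R} proved that if $L$ has mean $d$ and finite variance, then almost surely on survival
\[\tcov(r)=r+\frac{2}{\log(3/2)}\log\log r+o(\log\log r).\]
He asked whether this can be made as precise as Bramson's theorem \cite{B} on minimal displacement. He also asked what happens when the mean lies between $m_c=d/(2\sqrt{d-1})$ and $d$, noting that some vertices are never visited when it is at most $m_c$. We answer both questions.

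Let $m=\E[L]$ and $f(s)=\E[s^L]$. We assume throughout that $m_c<m<\infty$ and that, for some $\alpha\in(1,2]$,
\begin{equation}\label{moment}
f(1-s)-1+ms=O(s^\alpha)\quad\text{as }s\downarrow0.
\end{equation}
This holds whenever $\E[L^\alpha]<\infty$. Our first theorem also needs the matching lower bound. The two bounds hold with $\alpha=2$ if $L$ has finite variance, and with $\alpha<2$ if $\P(L>x)\asymp x^{-\alpha}$.

\begin{thm}\label{critthm}
Suppose that $m=d$ and $f(1-s)-1+ms\asymp s^\alpha$, and put $\beta=2-1/\alpha$. There is a random variable $V$ such that, almost surely on survival, $0<V<\infty$ and
\[\tcov(r)=r+2\Big\lceil\frac{\log\log r-\log V+o(1)}{\log\beta}\Big\rceil .\]
Given survival, $V$ takes arbitrarily small values with positive probability, so it is not constant.
\end{thm}

To state the second theorem, put $p=m/d$, $q=m(d-1)/d$ and $\Lambda(\theta)=\log(pe^\theta+qe^{-\theta})$. If $m_c<m<d$, then $\Lambda\ge\frac12\log(4pq)>0$, and $\theta\Lambda'(\theta)-\Lambda(\theta)$ increases on $[0,\infty)$ from $-\log m<0$ to $-\log p>0$. Let $\theta>0$ be its zero, and set
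\[\lambda=\Lambda(\theta),\qquad v=\lambda/\theta=\Lambda'(\theta)\in(0,1).\]
Let $\partial T$ be the compact space of rays $\xi=(0=\xi_0,\xi_1,\dots)$, with its uniform probability measure. The \emph{height} of a vertex $x$ in direction $\xi$ is $h_\xi(x)=\lim_n(n-\operatorname{dist}(x,\xi_n))$. Let $\cN_t$ be the set of particles at time $t$, and let $X_u$ be the position of $u\in\cN_t$. Define
\[S_u=S_u(\xi)=\lambda t-\theta h_\xi(X_u),\qquad D_t(\xi)=\sum_{u\in\cN_t}S_ue^{-S_u}.\]
For each fixed ray, the \emph{derivative martingale} $D_t(\xi)$ converges almost surely to a finite limit $D(\xi)\ge0$. By Fubini's theorem we may define
\[D_*=\operatorname*{ess\,inf}_{\xi\in\partial T}D(\xi).\]
Write $\lceil x\rceil_r$ for the least integer that is at least $x$ and has the same parity as $r$.

\begin{thm}\label{subthm}
Suppose that $m_c<m<d$. There is a constant $\kappa\in(0,\infty)$ such that, almost surely on survival, $0<D_*<\infty$ and
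\[\tcov(r)=\Big\lceil\frac rv+\frac5{2\lambda}\log r-\frac1\lambda\log(\kappa D_*)+o(1)\Big\rceil_r .\]
Given survival, $D_*$ takes arbitrarily small values with positive probability.
\end{thm}

The remaining case is easy, as remarked in \cite{R}. We include it for completeness.

\begin{thm}\label{superthm}
If $m>d$, then almost surely on survival $\tcov(r)-r$ is finite and eventually constant.
\end{thm}

Section \ref{bgsec} contains background, a heuristic and open questions. In Section \ref{countsec} we prove a lower bound on particle counts that holds in all directions at once, and deduce Theorem \ref{superthm}. We prove Theorem \ref{critthm} in Section \ref{critsec}, and Theorem \ref{subthm} in Sections \ref{tailsec} to \ref{subsec}.

\section{Background, heuristic and open questions}\label{bgsec}

We write $Z_t=|\cN_t|$, and $\F_t$ for the history up to time $t$. Unless stated otherwise, $c$ and $C$ are positive deterministic constants that may change from line to line. A quantity is \emph{negligible} if it decays faster than every power of the large parameter.

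\subsection{Background}

The closest earlier work is \cite{R}. From it we take the idea of sorting particles by their number of steps in the wrong direction, the recursion $n\mapsto n^{3/2}$, and the two-stage construction behind Lemma \ref{sparselem}. The form of Theorem \ref{critthm} is modelled on \cite{B}. Zhang \cite{Z} recently found cover times of a BRW on Hamming graphs up to tight errors. Like him, we use well-separated targets to obtain independence over a final time interval. For maximal and minimal displacement on tree-like graphs, see \cite{KKKS}.

In a fixed direction the heights form a BRW on $\Z$. The logarithmic correction for its maximum has coefficient $3/2$ \cite{AR,HS}. The role of the derivative martingale was found by Lalley and Sellke \cite{LS}; see \cite{BK,A,BDZ} for BRW, and \cite{SBM} for a version indexed by Euclidean directions. Our Proposition \ref{tailprop} is a first-passage relative of known tail estimates for the maximum \cite{A,BDZ,CL}. We prove the form that we need, by a comparison with a linear Dirichlet problem in the spirit of \cite{HNRR}. For one direction, limits like that in Proposition \ref{Yprop}(b) appear in \cite{M}. What is new here is the control of all directions together.

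We will use that $Z_t^{1/t}\to m$ almost surely on survival \cite{AN}, and the following standard estimate.

\begin{lem}\label{smallpop}
For all integers $B\ge1$ and $Q\ge2$, we have $\P(1\le Z_B\le Q)\le CQ^Ce^{-cB}$.
\end{lem}

\begin{proof}
Let $f_n$ be the $n$th iterate of $f$, and fix $s_0<1$ with $f'(s_0)>1$. Then $f_n(1-1/Q)\le s_0$ for some $n\le C\log Q$, and we may assume that $n\le B$. The probability is at most
\[4\big(f_B(1-1/Q)-f_B(0)\big)\le4\big(f_{B-n}(s_0)-f_{B-n}(0)\big).\]
Both iterates converge exponentially fast in $B-n$ to the extinction probability, at which $f'<1$.
\end{proof}

Let $(S_n)$ be a centred random walk from $0$ whose steps take two values at distance $2\theta$ and have variance $\sigma^2$. We need the ballot estimates (see \cite{AS}): for $x,x'\ge0$,
\begin{equation}\label{ballot}
\P\big(\min_{i\le n}S_i\ge-x\big)\le\frac{C(1+x)}{n^{1/2}},\qquad
\P\big(\min_{i\le n}S_i\ge-x,\ S_n\le x'-x\big)\le\frac{C(1+x)(1+x')^2}{n^{3/2}}.
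\end{equation}
We also need the local limit theorem \cite[Chapter VII]{P}. If $\varphi_n$ is the $N(0,\sigma^2n)$ density, then uniformly over $z$ in the lattice carrying $S_n$,
\begin{equation}\label{llt}
\P(S_n=z)=2\theta\varphi_n(z)+O(1/n).
\end{equation}

\subsection{Heuristic}

Suppose first that $m=d$ and $\alpha=2$. As explained in \cite{R}, $n$ particles with $k$ wrong steps produce about $n^{3/2}$ particles with $k+1$ wrong steps in the worst direction. We show that, for a suitable notion of size, \emph{every} ray achieves this growth up to a constant factor. The logarithm of the size, divided by $(3/2)^k$, therefore converges along every ray, and the smallest limit gives $V$.

Now suppose that $m<d$. Given the early history, the probability that $\xi_r$ is unvisited at time $\tau$ is roughly $\exp(-\gamma D(\xi)e^{\lambda\tau-\theta r}\tau^{-3/2})$, for a constant $\gamma$. There are about $(d-1)^r$ targets, so the ball should be covered when the smallest exponent reaches $r\log(d-1)$. This extra factor of $r$ turns $3/2$ into $5/2$. The main difficulty is that a null set of exceptional rays might be slower than $D_*$ predicts. We rule this out in Section \ref{crowdsec}.

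\subsection{Open questions}

Theorem \ref{critthm} locates the $k$th jump of $\tcov(r)-r$ at radius $\exp((V+o(1))\beta^k)$. We do not know whether this radius is asymptotic to a constant times $\exp(V\beta^k)$. We expect, but have not proved, that \eqref{moment} can be weakened to $\E[L\log^2L]<\infty$ in Theorem \ref{subthm}. We do not address the questions in \cite{R} about trees that are not regular.

\section{Counting particles in every direction}\label{countsec}

Fix a ray $\xi$. The \emph{lag} of $u\in\cN_t$ is $k_\xi(u)=(t-h_\xi(X_u))/2$, the number of steps away from $\xi$ along its line of descent. Lags up to time $t$ depend on $\xi$ only through $\xi_t$. We often omit $\xi$ from the notation.

Each particle has $L_+$ children with the same lag and $L_-$ children with lag one greater, where $\E[L_+]=p$ and $\E[L_-]=q$. There is a constant $C_0\ge1+\log d$ such that, for all $x,y\ge0$,
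\begin{equation}\label{laplace}
px+qy-C_0(px^\alpha+qy^\alpha)\le-\log\E[e^{-xL_+-yL_-}]\le px+qy.
\end{equation}
The upper bound is Jensen's inequality. For the lower bound, the expectation equals $f(1-s)$ with $s=\frac1d(1-e^{-x})+\frac{d-1}d(1-e^{-y})$. Now use \eqref{moment} and $x-x^\alpha\le1-e^{-x}\le x$.

For a function $F$ on $\Z_+$ write
\[\br F_t=\sum_{u\in\cN_t}F(k_\xi(u)),\qquad \M F(k)=pF(k)+qF(k+1),\]
so that $\E[\br F_{t+1}\,|\,\F_t]=\br{\M F}_t$.

\begin{lem}\label{master}
Let $0\le s<t$ and $\vartheta>0$, and let $F_s,\dots,F_t$ be non-negative deterministic functions. With probability at least $1-e^{-t}$, every ray satisfies
\[\br{F_t}_t\ge\br{F_s}_s+\sum_{j=s}^{t-1}\big\langle\M F_{j+1}-F_j-C_0\vartheta^{\alpha-1}\M(F_{j+1}^\alpha)\big\rangle_j-\frac{C_0t}{\vartheta}.\]
\end{lem}

\begin{proof}
Fix a ray and let $E_j=\br{\M F_{j+1}-C_0\vartheta^{\alpha-1}\M(F^\alpha_{j+1})}_j-\br{F_{j+1}}_{j+1}$. By \eqref{laplace} and the branching property, $\E[e^{\vartheta E_j}\,|\,\F_j]\le1$. Hence $\P(\sum_jE_j>C_0t/\vartheta)\le e^{-C_0t}$. There are at most $d^t$ choices of $\xi_t$.
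\end{proof}

Let $N_k(t)=\br{\ind_{[0,k]}}_t$ be the number of particles with lag at most $k$, and set $N_{-1}=0$. Put
\[\zeta_k(\xi)=\inf\{t:N_k(t)=0\},\qquad\zeta_k=\min_\xi\zeta_k(\xi).\]
A particle of height at least $r$ lies in the subtree rooted at $\xi_r$. Also lags do not decrease along lines of descent, and $\tcov(r)-r$ is even and non-decreasing. It follows that
\begin{equation}\label{invert}
r+2k<\zeta_k\ \Rightarrow\ \tcov(r)\le r+2k,\qquad r\ge\zeta_k\ \Rightarrow\ \tcov(r)\ge r+2k+2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{superthm}]
Here $p>1$. Fix $\vartheta$ with $p'=p(1-C_0\vartheta^{\alpha-1})>1$. By Lemma \ref{master} and Borel--Cantelli, almost surely $N_k(t)\ge p'N_k(t-1)-C_0t/\vartheta$ for all large $t$, all $k\le t$ and all rays. On survival, $N_k(k)=Z_k\ge k^2$ for large $k$. For such $k$, induction gives $N_k(t)\ge t^2$ for all $t\ge k$ and all rays. Thus $\zeta_k=\infty$, and \eqref{invert} applies.
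\end{proof}

\section{Proof of Theorem \ref{critthm}}\label{critsec}

In this section $p=1$ and $q=d-1$. Put $a=\beta-1=1-1/\alpha$ and
\[V=\limsup_{k\to\infty}\beta^{-k}\log\zeta_k.\]
We will show that, on survival, this is a limit and lies in $(0,\infty)$.

\subsection{The lower bound: building slow rays}

For $k,n\ge1$, call a ray \emph{$(k,n)$-sparse at time $t$} if
\[N_{k-1}(t)=0\qquad\text{and}\qquad\sum_{u\in\cN_t}n^{-\beta^{k_\xi(u)-k}}\le1.\]

\begin{lem}\label{sparselem}
There are constants $J\in\N$ and $C$ with the following property. Let $s=\lceil(2^kn)^a\rceil$. If some ray is $(k,n)$-sparse at time $t$, then given $\F_t$, with probability at least $1-C2^{-k}$ some ray is $(k+1,8^kn^\beta)$-sparse at time $t+(J+1)s$.
\end{lem}

\begin{proof}
We may assume that $k$ is so large that $2k\le s$. Choose a sparse ray $\xi$ in an $\F_t$-measurable way. For $j\ge k$ put $G(j)=(2^kn)^{-\beta^{j-k}}$. Then $\br G_t\le2^{-k}$ and $G(j+1)\le2G(j)/s$, so $\M G\le(1+2q/s)G$.

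\emph{First stage.} Let $t'=t+Js$. For each descendant $y$ of $\xi_t$ with $|y|=t'-2k$, fix a ray $\xi^y$ through $y$. There are at least $(d-1)^{(J-1)s}$ such vertices. Call $y$ \emph{good} if $\br G_{t'}\le1$ for the ray $\xi^y$. Since $\E[\br G_{t'}\,|\,\F_t]\le e^{2qJ}2^{-k}$, with probability at least $1-2e^{2qJ}2^{-k}$ at least half of the vertices $y$ are good.

\emph{Second stage.} Condition on $\F_{t'}$. Let $\mathcal P_y$ be the set of particles at time $t'$ with lag $k$ for $\xi^y$. These lie in the subtree rooted at $y$, so the sets $\mathcal P_y$ are disjoint. If $y$ is good then $|\mathcal P_y|\le2^kn\le s^{1/a}$. Say that $y$ \emph{succeeds} if no descendant of $\mathcal P_y$ has lag $k$ for $\xi^y$ at time $t'+s$, and an independent fair coin shows heads. These events are independent, and each has probability at most $1/2$.

Let $\pi_j$ be the probability that a Galton--Watson process with offspring $L_+$ survives for $j$ generations. Then $\pi_1<1$ and $\pi_{j+1}=1-f(1-\pi_j/d)\le\pi_j-c\pi_j^\alpha$. Hence $\pi_s\le Cs^{-1/(\alpha-1)}=Cs^{1-1/a}$. A good vertex therefore succeeds with probability at least $\frac12e^{-C_1s}$, where $C_1$ does not depend on $J$. Fix $J$ so large that, when half of the vertices are good, some good vertex succeeds with probability at least $1-e^{-s}\ge1-2^{-k}$.

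\emph{Higher lags.} Order the good vertices and condition on $y$ being the first to succeed. We claim that, for the ray $\xi^y$, the conditional mean of $\br G_{t'+s}$ is at most $C$. The families of the earlier sets $\mathcal P_{y'}$ are conditioned on independent events of probability at least $1/2$, which at most doubles their mean contributions. In the family of $\mathcal P_y$, particles still reproduce independently. For those of lag $k$, the law of $(L_+,L_-)$ is reweighted by $z^{L_+}/\E[z^{L_+}]$, with $z\in[0,1]$ depending on time. Under this law $L_+$ has mean at most $1$, and $L_-$ has mean at most $q/\P(L_+=0)$. All other particles are unaffected. The conditional mean is thus at most $2(1+C/s)^s$, which proves the claim.

So with conditional probability at least $1-C2^{-k}$, the ray $\xi^y$ has $N_k(t'+s)=0$ and $\br G_{t'+s}\le2^k$. Since $8^kn^\beta\ge2^k(2^kn)^\beta$, it is then $(k+1,8^kn^\beta)$-sparse.
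\end{proof}

We iterate the lemma with $n_k=n$ and $n_{j+1}=8^jn_j^\beta$. Then $\beta^{-j}\log n_j\le\beta^{-k}(\log n+Ck)$ for $j\ge k$, and if every step succeeds then $\zeta_j\le t+Cj(2^jn_j)^a$. Hence, on the event that some ray is $(k,n)$-sparse at time $t$,
\begin{equation}\label{Vbound}
\P\big(V\le a\beta^{-k}(\log n+Ck)\,\big|\,\F_t\big)\ge1-C2^{-k}.
\end{equation}

For a fixed ray, the particles of lag $j$ form critical Galton--Watson trees, started by children of the particles of lag $j-1$. By induction there are almost surely finitely many particles of each lag. At time $t=\zeta_{k-1}(\xi)$ the ray is $(k,1+Z_t)$-sparse. Letting $k\to\infty$ in \eqref{Vbound} shows that $V<\infty$ almost surely.

\subsection{The upper bound: growth along every ray}

Let $\Sigma_k(t)=\sum_{j=0}^{t-1}N_k(j)\ge1$. We apply Lemma \ref{master} with $F_j=\ind_{[0,k]}$, for all $s<t$, all $k\le t$, and all $\vartheta=2^i$ with $|i|\le t^2$. Larger values of $k$ give the same inequality as $k=t$. Almost surely all these inequalities hold for large $t$, and $\Sigma_k(t)\le2^{t^2}$. We may then take $\vartheta$ within a factor $2$ of $(t/\Sigma_k(t))^{1/\alpha}$. After enlarging the constant to cover small $t$, we obtain a finite random $\Gamma$ such that, for all rays, all $k\ge0$ and all $0\le s<t$,
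\begin{equation}\label{star}
N_k(t)\ge N_k(s)+\sum_{j=s}^{t-1}N_{k-1}(j)-\Gamma t^a\Sigma_k(t)^{1-a}.
\end{equation}
We measure the size of level $k$ along $\xi$ by
\[\nu_k(\xi)=\sup_{t\ge1}\ \min\{\Sigma_k(t)/t,\ t^{1/a}\}\in[1,\infty].\]

\begin{lem}\label{growth}
Almost surely there is a random $\delta>0$ such that, for all rays, all $k\ge0$ and all $t\ge1$,
\[\nu_{k+1}\ge\delta\nu_k^\beta,\qquad\zeta_k(\xi)\ge\delta\nu_k^a,\qquad\Sigma_k(t)\le\nu_kt/\delta.\]
\end{lem}

\begin{proof}
Suppose that $n\ge1$, $t\ge n^a$ and $\Sigma_k(t)\ge nt$. Put $t'=2\max\{t,\lceil n^{a\beta}\rceil\}$ and $n'=\Sigma_{k+1}(t')/t'$, and note that $t/t'\ge n^{-a^2}/4$. By \eqref{star} with $s=0$,
\[N_{k+1}(j)\ge nt-\Gamma t'(n')^{1-a}\qquad\text{for }t\le j<t'.\]
If the right-hand side is at least $nt/2$, then $n'\ge nt/4\ge n^\beta/4$. Otherwise $(n')^{1-a}\ge n^{1-a^2}/(8\Gamma)$. In both cases $n'\ge\delta n^\beta$. Since also $(t')^{1/a}\ge n^\beta$, the first inequality follows.

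If $\zeta=\zeta_k(\xi)<\infty$, then \eqref{star} gives $N_k(s)\le\Gamma\zeta^a\Sigma_k(\zeta)^{1-a}$ for $s<\zeta$. Summing over $s$ gives $\Sigma_k(\zeta)^a\le\Gamma\zeta^\beta$. Since $\Sigma_k(\zeta)\ge\Sigma_k(t)\ge n^\beta$, the second inequality follows.

For the third, suppose that $\nu=\nu_k<\infty$ and put $t_1=\lfloor\nu^a\rfloor+1$. By definition $\Sigma_k(t)\le\nu t$ for all $t\ge t_1$. In particular $N_k(t)\le2\nu$ for some $t\in[t_1,2t_1)$. Using this $t$ in \eqref{star} gives $N_k(s)\le(2+4\Gamma)\nu$ for all $s<t_1$.
\end{proof}

By Lemma \ref{growth}, the sequence $\beta^{-k}\log(\delta^{1/a}\nu_k(\xi))$ increases to a limit $U(\xi)\in[0,\infty]$. Each term is lower semicontinuous in $\xi$, so $U$ attains its minimum $U_*$. For $z<U_*$, compactness shows that the terms eventually exceed $z$ on all of $\partial T$. Therefore
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\beta^{-k}\log\zeta_k\ge aU_*,
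\end{equation}
and in particular $U_*\le V/a<\infty$. On survival, $\min_\xi\nu_k\ge\min\{Z_{k-1}/k,k^{1/a}\}\to\infty$, so $U_*>0$.

\subsection{The two bounds agree}

We show that $V\le aU_*$. Fix rationals $0<z<z'$ and a large $k$. Let $E_t$ be the event that some ray satisfies
\begin{equation}\label{Et}
\sum_{j\ge k}N_j(t)e^{-z\beta^j}\le1.
\end{equation}
On $E_t$ choose such a ray $\F_t$-measurably, and put $G(j)=\exp(-z\beta^{\max\{j,k\}})$. Then $\br G_t\le1$ and $\M G\le dG$.

At most $e^{z\beta^k}$ particles have lag less than $k$. With probability at least $c(k,z)>0$, for the next $k$ steps each member of their families has at most $d$ children, all of which step away from the ray. Independently, with probability at least $1/2$, the other families contribute at most $2d^k$ to $\br G_{t+k}$. If both events occur, then the ray is $(k,3d^ke^{z\beta^k})$-sparse at time $t+k$. For $k$ large in terms of $z'-z$, \eqref{Vbound} now gives
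\[\P(V\le az'\,|\,\F_t)\ge c(k,z)/4\qquad\text{on }E_t.\]
By L\'evy's $0$--$1$ law, $V\le az'$ almost surely on the event that $E_t$ occurs infinitely often.

Suppose that $U_*<z$. Along a ray minimising $U$ we have $\nu_j\le\delta^{-1/a}e^{U_*\beta^j}$ for all $j$. By the third inequality of Lemma \ref{growth}, if $k$ is large enough then every Ces\`aro average in $t$ of the sum in \eqref{Et} is at most $1/2$. So for all large $k$, the event $E_t$ does occur infinitely often. Hence $V\le aU_*$ almost surely.

Together with \eqref{liminf}, this shows that $\beta^{-k}\log\zeta_k\to V\in(0,\infty)$ on survival. Let $0<\eps<V$. By \eqref{invert}, for all large $r$,
\[\Big\lceil\frac{\log\log r-\log(V+\eps)}{\log\beta}\Big\rceil\le\frac{\tcov(r)-r}2\le\Big\lceil\frac{\log\log r-\log(V-\eps)}{\log\beta}\Big\rceil,\]
which is the required formula.

Finally, Markov's inequality gives a constant $C$ with $\P(1\le Z_k\le Cm^k)>0$ for all $k$. So for a fixed ray,
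\begin{equation}\label{away}
\P\big(1\le Z_k\le Cm^k\text{ and every particle in $\cN_k$ has lag }k\big)>0.
\end{equation}
On this event the ray is $(k,Cm^k)$-sparse, and the conditional survival probability is bounded below. By \eqref{Vbound}, $\P(0<V\le Ck\beta^{-k})>0$ for all large $k$.\qed

\section{Missing a single vertex}\label{tailsec}

From now on $m_c<m<d$. Let $(S_j)$ be the random walk with steps $\lambda-\theta$ and $\lambda+\theta$, taken with probabilities $pe^{\theta-\lambda}$ and $qe^{-\theta-\lambda}$. It is centred by the choice of $\theta$. Let $\sigma^2$ be the variance of a step, and write $Pw(y)=\E[w(y+S_1)]$.

For $|x|=\ell\ge1$ let $\Phi_n(\ell)=-\log\P(H(x)>n)$. On the lattice $\mathbb L_n=\{\theta\ell-\lambda n:\ell\in n+2\Z\}$ define
\[w_n(y)=e^y\Phi_n(\ell)\quad\text{if }y=\theta\ell-\lambda n\text{ with }\ell\ge1,\qquad w_n(y)=0\quad\text{if }\ell\le0.\]
Note that $w_n(y)=0$ also when $\ell>n$.

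\begin{prop}\label{tailprop}
There is a constant $\gamma\in(0,\infty)$ such that, uniformly in $y\in\mathbb L_n$,
\[\big|w_n(y)-\gamma n^{-3/2}y_+e^{-y^2/(2\sigma^2n)}\big|\le n^{-21/20+o(1)}.\]
\end{prop}

\begin{proof}
\emph{Step 1: an almost linear recursion.} Conditioning on the first generation, for $\ell\ge2$ we have
\begin{equation}\label{rec}
\Phi_n(\ell)=-\log\E\big[\exp\big(-L_+\Phi_{n-1}(\ell-1)-L_-\Phi_{n-1}(\ell+1)\big)\big].
\end{equation}
For any $\ell\ge1$, forcing all children to step away and using $f(s)\ge s^m$ gives
\begin{equation}\label{force}
\Phi_n(\ell)\le m+m\Phi_{n-1}(\ell+1).
\end{equation}
Since $e^{\theta+\lambda}=pe^{2\theta}+q>m$, we can fix $\eta\in(0,1)$ with $\varrho=me^{-\eta(\theta+\lambda)}<1$. Write $z=\theta(\ell-1)-\lambda n$. Induction on $n$ shows that $\Phi_n(\ell)\le\frac m{1-\varrho}\min\{e^{-z},e^{-\eta z}\}$. Indeed, if $z\ge0$ then $\ell\ge2$ and we use \eqref{rec} and \eqref{laplace}, while if $z<0$ we use \eqref{force}. Thus
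\begin{equation}\label{wbound}
w_n(y)\le C\min\{1,e^{cy}\}.
\end{equation}
Put $\Delta_n=Pw_{n-1}-w_n$ on $\mathbb L_n$. By \eqref{laplace}, \eqref{rec} and \eqref{wbound},
\begin{equation}\label{Delta}
|\Delta_n(y)|\le Ce^{-c|y|}\text{ for all }y,\qquad\Delta_n(y)\le Ce^{-cy}Pw_{n-1}(y)\text{ for }y>\theta.
\end{equation}
Moreover $\Delta_n\ge0$ except possibly at $\ell=1$, where $|\Delta_n|\le Ce^{-cn}$.

\emph{Step 2: rough bounds.} Let $k=\lceil\log^2n\rceil$. Iterate $w_j\le Pw_{j-1}+Ce^{-cj}$ from time $n$ down to time $k$, stopping the walk if it goes below $-k$. Since $w_k$ vanishes above $\theta k$, \eqref{wbound} gives
\[w_n(y)\le Ce^{-ck}+C\,\P\big(\min_{i\le n-k}(y+S_i)\ge-k,\ y+S_{n-k}\le\theta k\big).\]
By \eqref{ballot},
\begin{equation}\label{rough}
w_n(y)\le(1+y_+)n^{-3/2+o(1)}.
\end{equation}
By Hoeffding's inequality and \eqref{wbound}, $w_n$ is negligible outside $[-\log^2n,\sqrt n\log n]$. Hence $M_n=\sum_yw_n(y)\le n^{-1/2+o(1)}$.

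We have $\sum_y\Delta_j(y)=M_{j-1}-M_j$, so $\sum_{j>n}\sum_y|\Delta_j(y)|\le M_n+Ce^{-cn}$. By \eqref{Delta}, the terms with $|y|>\log^2j$ are negligible. Summing over dyadic ranges of $j$, we obtain
\begin{equation}\label{Deltasum}
\sum_{j>n}\sum_y(1+|y|)|\Delta_j(y)|\le n^{-1/2+o(1)}.
\end{equation}
Let $I_n=\sum_yyw_n(y)$. As the walk is centred, $I_{j-1}-I_j=\sum_yy\Delta_j(y)$. So $I_n$ has a finite limit $I$, and $|I_n-I|\le n^{-1/2+o(1)}$.

\emph{Step 3: $I>0$.} Fix a large $s$ and put $y_0=(\theta-\lambda)s$, so that $w_s(y_0)>0$. Let $R_j=y_0-S_{j-s}$ and $\tau=\min\{j\ge s:R_j\le j^{1/4}\}$. If $s$ is large, the second bound in \eqref{Delta} gives
\[w_n(y)\ge\tfrac12w_s(y_0)\P(R_n=y,\ \tau>n)\qquad\text{for all }n\ge s.\]
By \eqref{ballot}, $\P(\tau>s+i)\le Cs/\sqrt i$, so $\E[\tau^{1/4}]\le C\sqrt s$. Optional stopping gives $\E[R_n;\tau>n]\ge y_0-C\sqrt s>0$. Negative values of $y$ contribute $o(1)$ to $I_n$, so $I>0$.

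\emph{Step 4: reflection.} For $y\le n^{9/20}$ the proposition follows from \eqref{rough}. Let $y>n^{9/20}$, and choose $y'\in\mathbb L_n$ with $|y+y'|\le\theta$. Then $w_n(y')$ is negligible. For $z\in\mathbb L_{n-i}$ put $K_i(z)=\P(S_i=z-y)-\P(S_i=z-y')$. Taking now $k=\lfloor\sqrt n\rfloor$ and iterating $w_j=Pw_{j-1}-\Delta_j$,
\begin{equation}\label{duhamel}
w_n(y)-w_n(y')=\sum_zK_{n-k}(z)w_k(z)-\sum_{j=k+1}^n\sum_zK_{n-j}(z)\Delta_j(z).
\end{equation}
By \eqref{llt} and the bound $|\varphi_i'|\le C/i$,
\[K_i(z)=2\theta\big(\varphi_i(y-z)-\varphi_i(y+z)\big)+O(1/i)=O\big((1+|z|)/i\big).\]
In the double sum in \eqref{duhamel}, the terms with $|z|>y/2$ are negligible by \eqref{Delta}. Those with $|z|\le y/2$ and $n-j\le n^{17/20}$ are negligible by Hoeffding's inequality. By \eqref{Deltasum}, the remaining terms contribute at most $n^{-17/20}k^{-1/2+o(1)}=n^{-22/20+o(1)}$.

In the first sum, Taylor's theorem gives $K_{n-k}(z)=-4\theta z\varphi_n'(y)+O(1/n+z^2n^{-3/2})$. By Step 2, this sum is within $n^{-5/4+o(1)}$ of $-4\theta I\varphi'_n(y)$. The proposition follows with $\gamma=4\theta I/(\sigma^3\sqrt{2\pi})$.
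\end{proof}

\section{The derivative martingale in the worst direction}\label{martsec}

\subsection{A fixed ray}

We first recall some standard facts (compare \cite{BK,HS}). For a fixed ray, weighting lines of descent by $e^{-S_u}$ gives the law of the walk $(S_j)$. So $W_t=\sum_{u\in\cN_t}e^{-S_u}$ is a non-negative martingale, and hence $\inf_uS_u>-\infty$ almost surely.

Keep only the lines of descent that stay above $-M$. Then $\sum e^{-S_u}$ and $\sum(S_u+M+\theta)e^{-S_u}$ are non-negative supermartingales, and the first has mean $O(t^{-1/2})$ by \eqref{ballot}. Apply the maximal inequality from each dyadic time to the first, apply the convergence theorem to the second, and let $M\to\infty$. We find that almost surely, for almost every ray,
\begin{equation}\label{fixed}
\inf_uS_u>-\infty,\qquad W_t\le t^{-1/2+o(1)},\qquad D_t(\xi)\to D(\xi)\in[0,\infty).
\end{equation}

\begin{lem}\label{levy}
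Let $z>0$. Almost surely, every ray with $W_t(\xi)<e^{-\theta}$ satisfies
\[\P(D_*>z\,|\,\F_t)\le e^\theta W_t(\xi)+D_t(\xi)/z.\]
\end{lem}

\begin{proof}
Fix a ray $\xi'$ through $\xi_t$. With conditional probability at least $1-e^\theta W_t$, we have $W_j(\xi')<e^{-\theta}$ for all $j\ge t$. In that case $S_u>\theta$ for all particles from time $t$ onwards. Restricted to lines that stay above $\theta$ from time $t$, the sum $\sum S_ue^{-S_u}$ is a non-negative supermartingale. So the stated bound holds for $\P(D(\xi')>z\,|\,\F_t)$. Now average over the rays $\xi'$ through $\xi_t$, noting that if $D_*>z$ then $D(\xi')>z$ for almost all of them.
\end{proof}

\subsection{An almost increasing functional}

To treat all rays, we modify $D_t$ so that no single particle has much weight. Let
\[\Psi(z)=\tfrac23e^z\quad(z\le0),\qquad\Psi(z)=z+\tfrac13+\tfrac1{3(1+z)}\quad(z\ge0).\]
This function is $C^2$, increasing and convex, and $z_+\le\Psi(z)\le z_++1$. For $z\ge0$ we have $\Psi''(z)=\frac23(1+z)^{-3}$. For a parameter $A\in\N$ and $j\ge3$, put
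\[b_j=A+\log(j\log^2j),\qquad\psi_j(y)=(1-j^{-1/9})\Psi(y-b_j).\]
For continuous $g:\R\to[0,1]$ define
\[Y_t^g(\xi)=\sum_{u\in\cN_t}e^{-S_u}\psi_t(S_u)\,g\Big(\frac{S_u}{\sigma\sqrt t}\Big),\]
and write $Y_t$ when $g\equiv1$. If $W_t\le1$, then $S_u\ge0$ for all $u\in\cN_t$, and so
\begin{equation}\label{YD}
\big|(1-t^{-1/9})^{-1}Y_t-D_t\big|\le b_tW_t.
\end{equation}

A particle of lag $k$ at time $j$ has $S_u=y:=(\lambda-\theta)j+2\theta k$. Put $F_j(k)=e^{-y}\psi_j(y)$ and $z=y-b_j$. Then $Y_j=\br{F_j}_j$ and $\M F_{j+1}(k)=e^{-y}P\psi_{j+1}(y)$. From here to the end of Lemma \ref{mono}, constants do not depend on $A$. Taylor's theorem gives
\[P\psi_{j+1}(y)-\psi_j(y)\ge c\Psi''(z)+cj^{-10/9}\Psi(z)-Cj^{-1}\Psi'(z).\]
Since $x^{-3}+\eps x\ge\eps^{3/4}$ for $x>0$, we have $\Psi''+j^{-10/9}\Psi\ge cj^{-5/6}\Psi'$. So there is $s_0$ such that, for $j\ge s_0$,
\begin{equation}\label{drift}
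\M F_{j+1}(k)-F_j(k)\ge ce^{-y}\big(\Psi''(z)+j^{-5/6}\Psi'(z)\big).
\end{equation}
Both $F_{j+1}(k)$ and $F_{j+1}(k+1)$ are at most $Ce^{-b_j}e^{-z}\Psi(z)$, and $(e^{-z}\Psi(z))^{\alpha-1}\le C\Psi''(z)/\Psi(z)$. Hence there is $c_1>0$ such that, for $j\ge s_0$ and $\vartheta\le c_1e^{b_j}$,
\begin{equation}\label{small}
C_0\big(\vartheta\max\{F_{j+1}(k),F_{j+1}(k+1)\}\big)^{\alpha-1}\le\frac12\Big(1-\frac{F_j(k)}{\M F_{j+1}(k)}\Big).
\end{equation}

\begin{lem}\label{mono}
Let $s_0\le s<t$ and $G_t:\Z_+\to[0,1]$. Define $G_j=\M(F_{j+1}G_{j+1})/\M F_{j+1}$ for $s\le j<t$, and put $\tilde F_j=F_jG_j$. With probability at least $1-e^{-s}$, every ray satisfies
\[\br{\tilde F_t}_t\ge\br{\tilde F_s}_s+\frac12\sum_{j=s}^{t-1}\br{\M\tilde F_{j+1}-\tilde F_j}_j-\frac{C_2e^{-A}}{\log s},\]
where $C_2$ is a constant and the summands are non-negative. For $G_t\equiv1$, with probability at least $1-e^{-s}$ this holds for all $t>s$ simultaneously.
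\end{lem}

\begin{proof}
By \eqref{small}, for $\vartheta\le c_1e^{b_j}$,
\[\M\tilde F_{j+1}-\tilde F_j=\Big(1-\frac{F_j}{\M F_{j+1}}\Big)\M\tilde F_{j+1}\ge2C_0\vartheta^{\alpha-1}\M(\tilde F_{j+1}^\alpha).\]
Cut $[s,t]$ at the times $2^is$. On the piece starting at $s'=2^is$, apply Lemma \ref{master} with $\vartheta=c_1e^{b_{s'}}$. The errors add up to at most $Ce^{-A}\sum_i\log^{-2}(2^is)\le C_2e^{-A}/\log s$. In both versions of the statement, each $t'>s$ is the right endpoint of at most one piece. The failure probability is therefore at most $\sum_{t'>s}e^{-t'}\le e^{-s}$.
\end{proof}

Let $\rho$ be the law with density $\sqrt{2/\pi}\,z^2e^{-z^2/2}$ on $(0,\infty)$, and write $\rho(g)=\int g\,d\rho$.

\begin{prop}\label{Yprop}
For each continuous $g:\R\to[0,1]$, the following hold almost surely.
\begin{enumerate}
\item[(a)] For every $A$, the limit $Y(\xi)=\lim_tY_t(\xi)\in[0,\infty]$ exists for every ray, and equals $D(\xi)$ for almost every ray. It attains a minimum $Y_*\le D_*$.
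\item[(b)] For every $A$, $\liminf_t\min_\xi Y^g_t(\xi)\ge\rho(g)Y_*$, and $Y_t^g(\xi)\to\rho(g)D(\xi)$ for almost every ray.
\item[(c)] On survival, $Y_*>0$ for some $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{mono} and Borel--Cantelli, there is a random $s_1$ such that $Y_t\ge Y_s-C_2/\log s$ for all $t>s\ge s_1$ and all rays. So $Y_t$ converges to $Y=\sup_{s\ge s_1}(Y_s-C_2/\log s)$, which is lower semicontinuous and attains its minimum. Compactness also gives
\begin{equation}\label{unif}
\liminf_{t\to\infty}\min_\xi Y_t(\xi)\ge Y_*.
\end{equation}
By \eqref{fixed} and \eqref{YD}, $Y=D$ almost everywhere.

(b) Apply Lemma \ref{mono} with $s=\lfloor t^{1/3}\rfloor$ and $G_t(k)=g(y/(\sigma\sqrt t))$, where $y=(\lambda-\theta)t+2\theta k$. Then $G_s(k)=\E[g(\hat S_t/(\sigma\sqrt t))]$ for a Markov chain started at $\hat S_s=(\lambda-\theta)s+2\theta k$. Given $z_j:=\hat S_j-b_{j+1}=z$, the next step of this chain has the law of $S_1$ reweighted in proportion to $\Psi(z+S_1)$. We claim that $G_s(k)\to\rho(g)$ uniformly in $k\le s$. We use the method of moments, as in \cite{L}.

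Let $\omega(z)$ be the mean of the step. It is bounded below by a positive constant on each half-line $(-\infty,M]$. As $z\to\infty$, both $z\omega(z)$ and the second moment of the step tend to $\sigma^2$. Also $0\le b_{j+2}-b_{j+1}=O(1/j)$. Hence, for each integer $i\ge1$, the conditional mean increment of $(z_j)_+^{2i}$ is at most $C_i(1+z_+^{2i-2})$. It is bounded for $z\le M$, and as $z\to\infty$ it equals
\begin{equation}\label{moments}
\big(i(2i+1)\sigma^2+o(1)\big)z^{2i-2}+O(z^{2i-1}/j).
\end{equation}
The upper bound gives $\E[(z_j)_+^{2i}]=O(t^i)$ for $s\le j\le t$. Then $\sum_{j<t}\E[\omega(z_j)]=\E[\hat S_t]-\hat S_s=O(\sqrt t)$, so $(z_j)$ spends expected time $o(t)$ below any fixed $M$. Summing \eqref{moments} and using induction on $i$, we obtain
\[\E[(z_j)_+^{2i}]=(2i+1)!!\,(\sigma^2j)^i+o(t^i),\]
uniformly in $j\in[s,t]$ and $k\le s$. The numbers $(2i+1)!!$ are the even moments of $\rho$, and they determine it among laws on $[0,\infty)$. Since $\rho$ has no atom at $0$, the claim follows.

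The failure probabilities $e^{-s}$ are summable in $t$. So almost surely $Y_t^g\ge(\rho(g)-o(1))Y_s-o(1)$, uniformly over rays. With \eqref{unif}, this gives the first assertion. Applying the same inequality to $1-g$, and using $Y^g_t+Y^{1-g}_t=Y_t$, gives the second.

(c) Given a large $s$, take $A=\lceil2\theta s\rceil$. Then $S_u\le b_s$ for all $u\in\cN_s$ and all rays, so $Y_s\ge Z_se^{-A}/(3s\log^2s)$. If $Z_s\ge s^2$, this exceeds $2C_2e^{-A}/\log s$. By Lemma \ref{mono},
\[\P(Z_s\ge s^2\text{ and }Y_*=0\text{ for all }A)\le e^{-s}.\]
Now let $s\to\infty$.
\end{proof}

\subsection{Exceptional rays are no slower}\label{crowdsec}

It remains to show that $Y_*\ge D_*$. The functional $Y_t$ almost ignores a few particles that are far ahead of the rest, so we must show that such particles cannot be present all the time.

Let $x_j(\xi)$ be the first vertex of $\xi$ that has not been visited by time $j$. Then $|x_{j+1}|\le|x_j|+1$, and all particles at time $j$ have height less than $|x_j|$. Given $t$, put $B=\lfloor\sqrt{\log t}\rfloor$ and $Q=\lceil\log^3t\rceil$. Call a time $j\le t$ \emph{crowded} for $\xi$ if more than $Q$ particles of $\cN_j$ lie within distance $3B$ of $x_j(\xi)$.

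\begin{lem}\label{crowd}
There is a constant $\eta>0$ such that, almost surely for all large $t$, every ray with $|x_t(\xi)|\ge vt/2$ has at least $\eta t/(3B)$ crowded times.
\end{lem}

\begin{proof}
Consider the blocks $[(i-1)B,iB]$ for $1\le i\le N=\lfloor t/B\rfloor$. Call block $i$ \emph{crowded} if it contains a crowded time. Call it \emph{active} if at time $iB$ some particle is within distance $B$ of $x_{iB}$. For $i\ge2$, the vertex $x_j$ can move during block $i$ only if block $i-1$ is active. So for large $t$, a ray with $|x_t|\ge vt/2$ has at least $vN/3$ active blocks.

Prescribe one of three types for each block: crowded, uncrowded and inactive, or uncrowded and active. Let $\mathcal X_i$ be the set of values of $x_{iB}(\xi)$, over rays whose first $i$ blocks have the prescribed types. This set is $\F_{iB}$-measurable, and $|\mathcal X_0|=d$. Fix $x\in\mathcal X_{i-1}$. We count the elements of $\mathcal X_i$ in the subtree rooted at $x$.
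\begin{itemize}
\item There are always at most $d^B$ of them.
\item Suppose that block $i$ is uncrowded for some ray through $x$. At each time $j$ in the block, every particle in the subtree rooted at $x$ is within distance $2B$ of $x_j$. So at most $QB$ vertices of this subtree are visited, and there are at most $dQB$ elements.
\item Suppose that the block is also active for this ray. Take a particle within distance $B$ of $x_{iB}$ at time $iB$, and let $u$ be its ancestor at time $(i-1)B$. Then $u$ is one of the at most $Q$ particles within distance $3B$ of $x$. All its descendants at time $iB$ are within distance $3B$ of $x_{iB}$, so they number between $1$ and $Q$. By Lemma \ref{smallpop}, given $\F_{(i-1)B}$ this case has probability at most $Q\,\P(1\le Z_B\le Q)\le e^{-c_2B}$ for large $t$, where $c_2>0$ is a constant.
\end{itemize}
Take $\eta\le v/12$. A ray with $|x_t|\ge vt/2$ and at most $\eta N$ crowded blocks has at least $vN/4$ blocks of the third type. Summing $\E|\mathcal X_N|$ over such sequences of types, we see that such a ray exists with probability at most
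\[d\,3^N(dQB)^Nd^{\eta BN}e^{-c_2vBN/4}=\exp\big((\eta\log d-c_2v/4+o(1))t\big).\]
For small $\eta$ this is summable in $t$. Each time lies in at most two blocks, so the lemma follows.
\end{proof}

\begin{prop}\label{ident}
Almost surely on survival, there is $A$ for which $0<Y_*=D_*<\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{Yprop}, choose $A$ with $Y_*>0$ and a ray $\xi$ with $Y(\xi)=Y_*\le D_*<\infty$. By part (b), with $g$ supported in $[0,1]$, at every large time $t$ some particle has $S_u\le\sigma\sqrt t$. Hence $|x_t(\xi)|\ge vt/2$, and Lemma \ref{crowd} applies. Put
\[n_j=\#\{u\in\cN_j:S_u\le b_j\},\qquad\tilde W_j=\sum_{u\in\cN_j}\min\{e^{-S_u},e^{-b_j}\}.\]
Since $Y(\xi)<\infty$, Lemma \ref{mono} and \eqref{drift} show that
\[\sum_j\big(e^{-b_j}n_j+j^{-5/6}\tilde W_j\big)<\infty.\]
So $O(t/\log t)$ times $j\le t$ have $n_j>Q$, and $O(t^{11/12})$ times $j\le t$ have $\tilde W_j>t^{-1/12}$. Both counts are $o(t/B)$. For large $t$ there is therefore a crowded time $j\in[\sqrt t,t]$ with $n_j\le Q$ and $\tilde W_j\le t^{-1/12}$.

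At this time, some particle within distance $3B$ of $x_j$ has $S_u>b_j$. No particle is more than $3B$ higher than this one, so all particles have $S_u\ge b_j-3\theta B$. Thus $W_j\le e^{3\theta B}\tilde W_j\le t^{-1/12+o(1)}$.

By \eqref{YD}, we have found times $j\to\infty$ along which $W_j(\xi)\to0$ and $D_j(\xi)\to Y_*$. For rational $z\in(0,D_*)$, L\'evy's $0$--$1$ law gives $\P(D_*>z\,|\,\F_j)\to1$, so Lemma \ref{levy} gives $1\le Y_*/z$. Hence $Y_*\ge D_*$.
\end{proof}

\section{Proof of Theorem \ref{subthm}}\label{subsec}

Put $\kappa=\gamma v^{3/2}/\log(d-1)$, and for rational $z>0$ let
\[\tau_z(r)=\Big\lceil\frac{\theta r+\frac52\log r-\log(\kappa z)}\lambda\Big\rceil_r .\]
It suffices to show that, almost surely on survival, for all large $r$ we have $\tcov(r)\ge\tau_z(r)$ if $D_*<z$, and $\tcov(r)\le\tau_z(r)$ if $D_*>z$.

Let $\tau$ be either $\tau_z(r)-2$ or $\tau_z(r)$. Put $a=\lambda\tau-\theta r=O(\log r)$ and $\chi=\gamma e^a\tau^{-3/2}$. Since $\tau\sim r/v$,
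\begin{equation}\label{chi}
\frac{z\chi}{r\log(d-1)}\le1+o(1)\ \text{ if }\tau=\tau_z(r)-2,\qquad\frac{z\chi}{r\log(d-1)}\ge1-o(1)\ \text{ if }\tau=\tau_z(r).
\end{equation}
Fix a rational $\delta\in(0,1)$, and put $n=\lfloor\delta\tau\rfloor$ and $t=\tau-n$. If $H(\xi_r)>t$, then each $u\in\cN_t$ is at distance $\ell=r-h_\xi(X_u)\ge1$ from $\xi_r$, and $\theta\ell-\lambda n=S_u-a\in\mathbb L_n$. By the branching property,
\begin{equation}\label{miss}
\P(H(\xi_r)>\tau\,|\,\F_t)=\ind_{\{H(\xi_r)>t\}}e^{-\Xi_r(\xi)},\qquad\text{where }\ \Xi_r(\xi)=e^a\sum_{u\in\cN_t}e^{-S_u}w_n(S_u-a).
\end{equation}

\begin{lem}\label{Xilem}
Almost surely on survival, $\liminf_r\min_\xi\Xi_r(\xi)/\chi\ge D_*$. Moreover, almost every ray satisfies $\limsup_r\Xi_r(\xi)/\chi\le D(\xi)$, and $H(\xi_r)>t$ for all large $r$.
\end{lem}

\begin{proof}
Take $A$ as in Proposition \ref{ident}. Let $g_\delta(x)=\exp(-(1-\delta)x^2/(2\delta))$. Then $\rho(g_\delta)=\delta^{3/2}$, so $\gamma e^an^{-3/2}\rho(g_\delta)\sim\chi$.

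Let $0\le g\le g_\delta$ be continuous with compact support in $(0,\infty)$. Proposition \ref{tailprop} gives $\Xi_r\ge(1-o(1))\gamma e^an^{-3/2}Y_t^g$, uniformly over rays. Apply Proposition \ref{Yprop}(b), and let $g$ increase to $g_\delta$ on $(0,\infty)$ along a sequence. Since $Y_*=D_*$, this proves the first claim.

The function $y\mapsto y_+e^{-y^2/(2\sigma^2n)}$ is $1$-Lipschitz, and $y_+\le(1+o(1))\psi_t(y)+b_t$. So Proposition \ref{tailprop} also gives
\[\Xi_r\le\gamma e^an^{-3/2}\big(Y_t^{g_\delta}+o(1)Y_t+n^{9/20+o(1)}W_t\big).\]
The second claim now follows from \eqref{fixed} and Proposition \ref{Yprop}.

Finally, a particle that visits $\xi_r$ by time $t$ has $S_u\le a-\lambda n$, which tends to $-\infty$. By \eqref{fixed}, for almost every ray there is no such particle when $r$ is large.
\end{proof}

We use the Borel--Cantelli lemma in the following form. For any events $E_r$ and $\sigma$-algebras $\mathcal G_r$, almost surely there are only finitely many $r$ such that $E_r$ occurs and $\P(E_r\,|\,\mathcal G_r)\le r^{-2}$.

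\subsection{The lower bound}

Suppose that $D_*<z$, and choose a rational $\eps>0$ with $D_*<(1-3\eps)z$. Take $\tau=\tau_z(r)-2$ and $\delta<\eps v$, so that $n\le\eps r$ for large $r$. The rays with $D(\xi)<(1-3\eps)z$ have positive measure. By Lemma \ref{Xilem}, \eqref{chi}, \eqref{miss} and Fatou's lemma, there is a random $\eta>0$ such that, for all large $r$, at least $\eta(d-1)^r$ vertices $x$ with $|x|=r$ satisfy
\[\P(H(x)>\tau\,|\,\F_t)\ge(d-1)^{-(1-3\eps)r}.\]
Among them we can choose, $\F_t$-measurably, at least $\eta(d-1)^{r-n}$ with distinct ancestors at distance $r-n$ from the root. These vertices are more than $2n$ apart. Each particle of $\cN_t$ is within distance $n$ of at most one of them, so the events $\{H(x)>\tau\}$ are independent given $\F_t$. Therefore
\[\P(\tcov(r)\le\tau\,|\,\F_t)\le\exp\big(-\eta(d-1)^{2\eps r}\big).\]
By Borel--Cantelli and parity, $\tcov(r)\ge\tau+2=\tau_z(r)$ for all large $r$.

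\subsection{The upper bound}

Suppose that $D_*>z$, and take $\tau=\tau_z(r)$ and $\delta=1/2$. By Lemma \ref{Xilem}, \eqref{chi}, \eqref{miss} and a union bound,
\[\P(\tcov(r)>\tau\,|\,\F_t)\le d(d-1)^{r-1}(d-1)^{-(D_*/z-o(1))r}.\]
This decays exponentially, so $\tcov(r)\le\tau_z(r)$ for all large $r$.

It remains to check that $D_*$ can be small. On the event in \eqref{away}, we have $W_k\le C(me^{-\theta-\lambda})^k$ and $D_k=(\theta+\lambda)kW_k$. Both tend to $0$, because $e^{\theta+\lambda}>m$. The conditional survival probability on this event is bounded below, and $D_*>0$ on survival. So Lemma \ref{levy} shows that $\P(0<D_*\le z)>0$ for every $z>0$.\qed

\end{document}
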